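\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\Gi}{\Gamma_{\rm in}}
\newcommand{\Go}{\Gamma_{\rm out}}
\newcommand{\ci}{\chi_{\rm in}}
\newcommand{\co}{\chi_{\rm out}}
\newcommand{\ba}{\mathbf a}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Stability for the JMGT equation without geometric assumptions]{Stable determination of the wave speed and the other coefficients of third-order acoustic equations without geometric assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

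\begin{abstract}
We consider the Jordan--Moore--Gibson--Thompson equation with six unknown space-dependent coefficients. We prove that the Dirichlet-to-Neumann map, measured on a fixed and sufficiently long time interval, determines the coefficients with a single logarithmic modulus of continuity, up to one explicit and unavoidable obstruction. No foliation, convexity, non-trapping or control condition is imposed. The diffusivity and the sound speed are among the unknowns, and the nonlinear coefficient may vanish. If the coefficients are known near a connected boundary, sources and receivers may be confined to two arbitrary open subsets of it. A special case is single logarithmic stability for the speed and the damping of a wave equation with trapped rays. The main step is to show that finite-time data control the boundary data at a fixed Laplace frequency in an almost H\"older way. For this we construct solutions that are holomorphic and of exponential type in the frequency.
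\end{abstract}
\maketitle

\section{Introduction and preliminaries}

The Jordan--Moore--Gibson--Thompson (JMGT) equation describes intense sound in a medium with thermal relaxation. Its linearization is the Moore--Gibson--Thompson (MGT) equation. Let $\Om\subset\R^n$, $n\ge3$, be a bounded connected domain with smooth boundary $\Gamma$, and write $A_T=(0,T)\times A$. With the relaxation time normalized to one, the problem is
\begin{equation}\label{jmgt}
\begin{cases}
Lu:=(\partial_t^3+\alpha\partial_t^2-b\Delta\partial_t-c^2\Delta+\lambda\partial_t+q)u=\partial_t^2(\xi u^2)&\text{in }\Om_T,\\
u=F&\text{on }\Gamma_T,\\
u(0)=\partial_tu(0)=\partial_t^2u(0)=0&\text{in }\Om.
\end{cases}
\end{equation}
The friction $\alpha$, diffusivity $b$, sound speed $c$, weak damping $\lambda$, potential $q$ and nonlinear coefficient $\xi$ are functions of $x$. Wave fronts travel with speed $\sqrt b$.

Fu, Qiu, Zheng and Zhou \cite{FQZZ} proved H\"older stability for $\alpha,\lambda,q$ from data on the whole boundary. They assume that $b$ and $c$ are known and that the metric $b^{-1}dx^2$ has a strictly convex foliation. For constant $b$ they also recover $\xi$. They leave two questions open: stability for $b$, and stability from partial data.

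This paper gives logarithmic estimates for both questions, the second for coefficients known near $\Gamma$. It makes no assumption on the geodesics of $b^{-1}dx^2$, so waveguides and other trapping media are allowed. Ray transforms cannot be inverted by known methods in this generality. The boundary control method is not available either, because the equation is not self-adjoint and has memory.

\subsection{Formulation of the inverse problem}
Fix integers $m>n+2$ and $K\ge m+3$, and constants $m_0,M_0>0$. Let $\mathcal C_K$ be the set of all $\ba=(\alpha,b,c,\lambda,q,\xi)$ whose entries are real, belong to $C^\infty(\overline\Om)$, have $C^K$ norm at most $M_0$, and satisfy $b,c\ge m_0$. Let $\Gi,\Go\subset\Gamma$ be nonempty open sets, possibly disjoint. For small real $F\in C_c^\infty((0,T]\times\Gi)$, the Dirichlet-to-Neumann (DN) map is
\[
\Lambda^T_{\ba}(F)=\partial_\nu u|_{(0,T)\times\Go},
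\]
where $u$ is the small solution of \eqref{jmgt}. We fix $\epsilon_0>0$ below the well-posedness threshold of Proposition \ref{prop:wp}. Our hypothesis on $\ba_1,\ba_2\in\mathcal C_K$ is that, for some $0<\delta<e^{-3}$,
\begin{equation}\label{data}
\|\Lambda^T_{\ba_1}(F)-\Lambda^T_{\ba_2}(F)\|_{L^2((0,T)\times\Go)}\le\delta
\quad\text{for all such $F$ with }\|F\|_{H^{m+2}(\Gamma_T)}\le\epsilon_0 .
\end{equation}
In \cite{FQZZ} the measured quantity is $(b\partial_t+c^2)\partial_\nu u$. When $b$ and $c$ are known on $\Go$, it controls $\partial_\nu u$ by integration in time.

To see what can be recovered, put
\[
\beta=c^2/b,\qquad \Upsilon=\alpha-\beta,\qquad \kappa=\lambda-\beta\Upsilon,\qquad r=q-\beta\kappa .
\]
The functions $b,\beta,\Upsilon,\kappa,r,\xi$ are equivalent to $\ba$, and
\begin{equation}\label{factor}
L=(\partial_t+\beta)(\partial_t^2+\Upsilon\partial_t+\kappa-b\Delta)+r .
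\end{equation}
Suppose that $r=\xi=0$ on an open set. Because the initial data vanish, the equation there is equivalent to $(\partial_t^2+\Upsilon\partial_t+\kappa-b\Delta)u=0$. So $\beta$ can be changed in that set without changing any solution. We therefore measure the distance between two media by
\begin{align*}
\mathcal D(\ba_1,\ba_2)={}&\|b_1-b_2\|_\infty+\|\Upsilon_1-\Upsilon_2\|_\infty+\|\kappa_1-\kappa_2\|_\infty+\|r_1-r_2\|_\infty\\
&+\|\xi_1-\xi_2\|_\infty+\|(|r_1|+|\xi_1|)(\beta_1-\beta_2)\|_\infty ,
\end{align*}
where $\|\cdot\|_\infty$ is the norm of $L^\infty(\Om)$. It vanishes exactly when the media differ by such a change.

\medskip
\noindent{\bf Inverse problem:} \emph{Does \eqref{data} bound $\mathcal D(\ba_1,\ba_2)$, whatever the geometry of the rays?}

\subsection{Main assumptions and results}
Write $\Om^\ell=\{x\in\Om:\operatorname{dist}(x,\Gamma)<\ell\}$. We assume one of the following.

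\medskip
\noindent{\bf (A1)} $\Gi=\Go=\Gamma$.

\noindent{\bf (A2)} $\Gamma$ is connected, and $\ba_1=\ba_2$ in $\Om^\ell$ for a fixed $\ell>0$. The sets $\Gi,\Go$ are arbitrary.

\begin{theorem}[Stable determination of the coefficients]\label{thm:main}
There is $T_0$, depending only on $\Om,\Gi,\Go,m,m_0,M_0$, with the following property. Let $T\ge T_0$ and $0<\mu<\frac{K-n}{2n}$. If $\ba_1,\ba_2\in\mathcal C_K$ satisfy \eqref{data} and one of {\rm(A1)}, {\rm(A2)}, then
\[
\mathcal D(\ba_1,\ba_2)\le C|\log\delta|^{-\mu}.
\]
The constant $C$ does not depend on $\ba_1,\ba_2$ or $\delta$.
\end{theorem}

In particular, the DN map determines the medium up to the obstruction above. The exponent $\mu$ can be made as large as desired by increasing $K$.

\begin{corollary}[All six coefficients]\label{cor:six}
In Theorem \ref{thm:main}, suppose also that $c_1=c_2$, or that $|r_1|+|\xi_1|\ge m_0$ in $\Om$. Then $\|\ba_1-\ba_2\|_\infty\le C|\log\delta|^{-\mu}$.
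\end{corollary}

For the usual model $\lambda=q=0$ we have $r=\beta^2\Upsilon$. The second condition then says that the critical parameter $\Upsilon$ and $\xi$ have no common zero.

\begin{corollary}[The damped wave equation]\label{cor:wave}
Consider $(\partial_t^2+\Upsilon_j\partial_t+\kappa_j-b_j\Delta)u=0$, $j=1,2$, with zero initial data and real smooth coefficients. Assume that their $C^K$ norms are at most $M_0$ and that $b_j\ge m_0$. There is $T_0$ such that, for $T\ge T_0$ and $0<\mu<\frac{K-n}{2n}$, condition \eqref{data} for these equations and one of {\rm(A1)}, {\rm(A2)} imply
\[
\|b_1-b_2\|_\infty+\|\Upsilon_1-\Upsilon_2\|_\infty+\|\kappa_1-\kappa_2\|_\infty\le C|\log\delta|^{-\mu}.
\]
\end{corollary}

These results follow from an estimate that passes from finite time to a fixed frequency. Define
\begin{equation}\label{VN}
V(s)=\frac1b\Bigl(s^2+\Upsilon s+\kappa+\frac r{s+\beta}\Bigr),\qquad
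N(s)=\frac{4s^2\xi}{b(2s+\beta)},\qquad P(s)=-\Delta+V(s).
\end{equation}
By \eqref{factor}, $L(e^{st}U)=e^{st}b(s+\beta)P(s)U$ for functions $U=U(x)$. For large real $s$, let $U(s)f$ be the solution of $P(s)U=0$ with $U|_\Gamma=f$. Put
\[
\Lambda(s)f=\partial_\nu U(s)f,\qquad
\mathcal T(s)[f,f',h]=\int_\Om N(s)\,U(s)f\;U(s)f'\;U(2s)h\,dx .
\]
The form $\mathcal T$ describes the generation of the second harmonic. A subscript $j$ refers to $\ba_j$, and $|f|_*$ is the norm of $H^{m+2}(\Gamma)$. Let
\[
\omega(\delta)=\exp\Bigl(-\frac{|\log\delta|}{\log|\log\delta|}\Bigr).
\]

\begin{theorem}[From finite time to a fixed frequency]\label{thm:freq}
There are $T_0$ and $s_*$, depending only on $\Om,\Gi,\Go,m,m_0,M_0$, with the following property. Let $T\ge T_0$ and $s_0\ge s_*$, and let $\Sigma_{\rm in}\subset\Gi$, $\Sigma_{\rm out}\subset\Go$ be compact. Then there are $C,\theta>0$ such that \eqref{data} implies
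\begin{align}
\Bigl|\int_\Gamma h\,(\Lambda_1(s_0)-\Lambda_2(s_0))f\,dS\Bigr|&\le C\omega(\delta)^\theta|f|_*|h|_*,\label{lin}\\
\bigl|(\mathcal T_1(s_0)-\mathcal T_2(s_0))[f,f',h]\bigr|&\le C\omega(\delta)^\theta|f|_*|f'|_*|h|_*\label{tri}
\end{align}
for all smooth $f,f'$ supported in $\Sigma_{\rm in}$ and $h$ supported in $\Sigma_{\rm out}$. Neither {\rm(A1)} nor {\rm(A2)} is needed.
\end{theorem}

\begin{remark}
The time $T_0$ depends on the a priori bounds, and we do not claim that it is optimal. Nor do we prove that the logarithmic modulus is optimal. H\"older estimates are not expected when part of phase space cannot be reached by rays; see \cite{KRS} for the mechanism. Theorem \ref{thm:main} does not contain the H\"older estimates of \cite{FQZZ}, which hold under stronger hypotheses.
\end{remark}

The idea of the proof is as follows. An input that grows like $e^{st}$ gives $\Lambda_1(s)-\Lambda_2(s)$ with an error of order $e^{-(T-1)s}$. This is useful only for large $s$, whereas the methods for the Calder\'on problem need bounded $s$. We do not continue $\Lambda_j(s)$ analytically, since it has poles about which nothing is known. We continue instead the integral
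\[
\int_\Om(V_1-V_2)(s)\,u(s)\,y(s)\,dx ,
\]
where $u(s)$ and $y(s)$ are solutions that are holomorphic outside a disc and of exponential type. Their type does not depend on $T$. For large $T$, the decay on the real axis therefore forces the integral to be small at $s_0$.

\subsection{Related literature}
Results on the DN map of the JMGT equation have mostly used geometric optics or Gaussian beams, with known principal coefficients. Besides \cite{FQZZ}, see \cite{FYY,Q1,Q2}. They concern constant speeds, simple metrics or convex foliations. The last condition can fail even for simple metrics \cite{Am,La}. Kaltenbacher \cite{Ka} studies the recovery of the nonlinearity from data given in the frequency domain. H\"older estimates for the speed of a second-order equation are also known under conditions on the geodesics \cite{SU05,BZ,We}.

Without such conditions, uniqueness for self-adjoint wave equations follows from the boundary control method of Belishev \cite{Be} and Tataru's unique continuation theorem \cite{Ta}. Its quantitative versions treat general metrics and spectral data, and give double logarithmic moduli \cite{BKL,BILL}. Kurylev and Lassas \cite{KL} extended the method to damped waves under a geometric control condition. For constant speed, Bellassoued, Choulli and Yamamoto \cite{BCY} proved a logarithmic estimate for a potential from partial data. We know of no published single logarithmic estimate for an arbitrary speed from finite-time data, even when $\Upsilon=\kappa=0$.

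Theorem \ref{thm:freq} is related to Yang's formula \cite{Ya}, which converts time data to frequency data by boundary control. It is also related to the recovery of a stationary boundary map from finite-time data in a slab \cite{ZDJ}. Trading observation time for exponential accuracy at low frequency is familiar from quantitative unique continuation \cite{Ro,LL}.

Our construction combines two known tools. One is a Carleman estimate with the weight of Fursikov and Imanuvilov \cite{FI} and a large potential, as in Burq \cite{Bu}. The other is the $L^2$ method of H\"ormander \cite{Ho}, in the form that Skoda \cite{Sk} used for division problems. The last step uses the solutions of Sylvester and Uhlmann \cite{SU87} as in Alessandrini \cite{Al}. Large logarithmic exponents for that step are due to Novikov \cite{No}. The use of a known boundary layer follows \cite{AU,AK}.

Section \ref{sec:tools} contains the Carleman estimate and a continuation lemma. Section \ref{sec:wp} collects facts on the forward problems. The holomorphic solutions are constructed in Section \ref{sec:hol}. Section \ref{sec:lin} treats large real frequencies, Section \ref{sec:proof} proves the theorems, and Section \ref{sec:con} concludes.

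\section{A Carleman estimate and analytic continuation}\label{sec:tools}

Let $G\subset\R^n$ be a bounded connected smooth domain and $B\Subset G$ a ball. Put
\[
\mathcal X=\{\phi\in H^2(G)\cap H^1_0(G):\ \phi=0\text{ in }B\}.
\]
The point of the next lemma is that $\tau$ need only be comparable to the square root of the size of the complex potential.

\begin{lemma}\label{lem:carl}
There are $\varphi\in C^\infty(\overline G)$ with $\varphi\ge1$, and $C_0\geq1$, such that
\[
\tau^3\|e^{\tau\varphi}\phi\|^2+\tau\|e^{\tau\varphi}\nabla\phi\|^2\le C_0\|e^{\tau\varphi}(-\Delta+V)\phi\|^2
\]
for all $\phi\in\mathcal X$, all $V\in W^{1,\infty}(G;\mathbb C)$ and all $\tau\ge C_0(1+\|V\|_{W^{1,\infty}})^{1/2}$. The norms are those of $L^2(G)$.
\end{lemma}

\begin{proof}
By \cite[Lemma 1.1]{FI} there is a smooth $\psi$ with $\psi>0$ in $G$, $\psi=0$ on $\partial G$ and $\nabla\psi\ne0$ on $\overline G\setminus B$. Let $C_1=1+\max|\psi''|$. Fix $\gamma\ge1$ so that $\gamma|\nabla\psi|^2\ge2C_1+1$ outside $B$, and set $\varphi=e^{\gamma\psi}$ and $g=C_1\gamma\varphi$. Since $\varphi''=\gamma\varphi(\psi''+\gamma\nabla\psi\otimes\nabla\psi)$,
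\begin{equation}\label{convex}
\varphi''+gI\ge I,\qquad \varphi''(\nabla\varphi,\nabla\varphi)-g|\nabla\varphi|^2\ge|\nabla\varphi|^2\quad\text{outside }B .
\end{equation}
For $v=e^{\tau\varphi}\phi$ we have $-e^{\tau\varphi}\Delta\phi=Sv+Qv$, where
\[
S=-\Delta-\tau^2|\nabla\varphi|^2,\qquad Q=\tau(2\nabla\varphi\cdot\nabla+\Delta\varphi).
\]
Integration by parts gives
\begin{align*}
\re\langle Sv,(Q+2\tau g)v\rangle={}&2\tau\int(\varphi''+gI)(\nabla v,\nabla\bar v)
+2\tau^3\int\bigl(\varphi''(\nabla\varphi,\nabla\varphi)-g|\nabla\varphi|^2\bigr)|v|^2\\
&-\tau\int\bigl(\tfrac12\Delta^2\varphi+\Delta g\bigr)|v|^2-\tau\int_{\partial G}\partial_\nu\varphi\,|\partial_\nu v|^2 .
\end{align*}
Here $\partial_\nu\varphi<0$ on $\partial G$ and $v=0$ in $B$. By \eqref{convex}, the right side is at least $c_1E$ for large $\tau$, where $E=\tau^3\|v\|^2+\tau\|\nabla v\|^2$ and $c_1>0$.

Now replace $S$ by $S'=S+\re V$ and $Q$ by $Q'=Q+i\im V$. The left side changes by
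\[
\tau\int(2g\re V-\nabla\varphi\cdot\nabla\re V)|v|^2+\im\int\bar v\,\nabla\im V\cdot\nabla v .
\]
This is at most $C\tau^{-2}\|V\|_{W^{1,\infty}}E$ in absolute value. So for large $C_0$,
\[
\tfrac12c_1E\le\re\langle S'v,(Q'+2\tau g)v\rangle\le\tfrac14\|(S'+Q'+2\tau g)v\|^2\le\tfrac12\|e^{\tau\varphi}(-\Delta+V)\phi\|^2+C\tau^2\|v\|^2 .
\]
Absorb the last term, and use $|e^{\tau\varphi}\nabla\phi|\le|\nabla v|+C\tau|v|$.
\end{proof}

\begin{lemma}\label{lem:cont}
There is an absolute constant $\vartheta\in(0,1)$ with the following property. Let $A,\sigma>0$, $A'\ge(4A+1)/\vartheta$ and $1\le\rho_1<s_*\le s_0$. Suppose that $H$ is holomorphic near $\{|s|\ge\rho_1\}$ and
\[
|H(s)|\le e^{A|s|}\quad(|s|\ge\rho_1),\qquad |H(s)|\le e^{As}(\delta^\sigma+e^{-A's})\quad(s\ge s_*\text{ real}).
\]
Then $|H(s_0)|\le C\omega(\delta)^\theta$, with $C,\theta>0$ independent of $H$ and $\delta\in(0,e^{-3})$.
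\end{lemma}

\begin{proof}
Consider the annulus $\frac12<|s|<4$ slit along $[1,2]$. The harmonic measure of the slit is continuous up to the boundary and positive on the unit circle. Let $\vartheta\in(0,1)$ be a lower bound for it there.

Put $\rho=\sigma|\log\delta|/A'$. We may assume that $\delta$ is so small that $\rho\ge2s_0$. Then $|H|\le e^{4A\rho}$ for $\rho/2\le|s|\le4\rho$, and $|H|\le2e^{4A\rho-A'\rho}$ on $[\rho,2\rho]$. The two constants theorem gives
\[
|H|\le2e^{4A\rho-\vartheta A'\rho}\le2e^{-\rho}\qquad\text{on }|s|=\rho .
\]
Apply the three circles theorem with the radii $\rho_1,s_0,\rho$. It gives
\[
|H(s_0)|\le C\exp\Bigl(-\rho\,\frac{\log(s_0/\rho_1)}{\log(\rho/\rho_1)}\Bigr)\le C\omega(\delta)^\theta.\qedhere
\]
\end{proof}

\section{Well-posedness of the forward problems}\label{sec:wp}

Let $E^k=\bigcap_{i=0}^kC^i([0,T];H^{k-i}(\Om))$. This space is an algebra for $k\ge m$. We use the following part of \cite[Propositions 3.3 and 3.6, Lemma 5.1]{FQZZ}; see also \cite{Q1}. All problems have zero initial data, and the constants are uniform over $\mathcal C_K$.

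\begin{proposition}\label{prop:wp}
Let $F\in C^\infty([0,T]\times\Gamma)$ and $g\in E^m$ vanish near $t=0$.
\begin{enumerate}
\item The problem $Lv=g$, $v|_{\Gamma_T}=F$ has a unique solution, and
\[
\|v\|_{E^{m+2}}\le C(\|g\|_{E^m}+\|F\|_{H^{m+2}(\Gamma_T)}).
\]
\item There is $\epsilon_{\rm wp}>0$ such that \eqref{jmgt} has a unique small solution $u$ when $\|F\|_{H^{m+2}(\Gamma_T)}\le\epsilon_{\rm wp}$. If $v$ and $w$ solve
\begin{equation}\label{vw}
Lv=0,\quad v|_{\Gamma_T}=F,\qquad\qquad Lw=\partial_t^2(\xi v^2),\quad w|_{\Gamma_T}=0,
\end{equation}
then $\|u-v-w\|_{E^{m+2}}\le C\|F\|^3_{H^{m+2}(\Gamma_T)}$.
\end{enumerate}
\end{proposition}

We turn to the stationary problem. Choose $s_*$ so large that $V(s)\ge1$ in $\Om$ for all real $s\ge s_*$ and all $\ba\in\mathcal C_K$. We will increase $s_*$ once more below. From now on, $J$ is an exponent that depends only on $m$ and $n$ and may change from line to line.

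For real $s\ge s_*$, the Dirichlet problem for $P(s)$ is coercive. Elliptic regularity gives
\[
\|z\|_{H^{k+2}(\Om)}\le Cs^J\|P(s)z\|_{H^k(\Om)}\qquad(z|_\Gamma=0,\ 0\le k\le m).
\]
Lifting the boundary value, and using duality for the second bound, we get
\begin{equation}\label{Ubounds}
\|U(s)f\|_{H^{m+2}(\Om)}\le Cs^J|f|_*,\qquad\|U(s)f\|_{L^2(\Om)}\le Cs^J\|f\|_{H^{-1/2}(\Gamma)} .
\end{equation}
Write $D(s)=\Lambda_1(s)-\Lambda_2(s)$ and $\widetilde V=V_1-V_2$. The maps $\Lambda_j(s)$ are symmetric, and Green's formula gives the Alessandrini identity
\begin{equation}\label{aless}
\int_\Gamma h\,D(s)f\,dS=\int_\Om\widetilde V(s)\,U_1(s)f\;U_2(s)h\,dx .
\end{equation}
In particular,
\begin{equation}\label{smoothing}
\|D(s)\|_{H^{-1/2}(\Gamma)\to H^{1/2}(\Gamma)}\le Cs^J .
\end{equation}

\section{Construction of holomorphic families of solutions}\label{sec:hol}

The Dirichlet resolvent of $P(s)$ has poles. We remove them by leaving the boundary value free on a small part of $\Gamma$.

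\begin{proposition}\label{prop:R}
Let $\Gamma'\subset\Gamma$ be open and nonempty. There are a compact set $\Sigma'\subset\Gamma'$ and constants $A,C,\rho_1$, depending only on $\Om,\Gamma',m,m_0,M_0$, with the following property. For each $\ba\in\mathcal C_K$ there are operators $R(s):L^2(\Om)\to H^2(\Om)$ such that
\[
P(s)R(s)g=g\quad\text{in }\Om,\qquad \operatorname{supp}(R(s)g|_\Gamma)\subset\Sigma' .
\]
For $k=0$ and $k=m+1$, the map $s\mapsto R(s)\in\mathcal L(H^k(\Om),H^{k+2}(\Om))$ is holomorphic near $\{|s|\ge\rho_1\}$, and its norm there is at most $Ce^{A|s|}$.
\end{proposition}

\begin{proof}
Push $\Gamma$ outwards near a point of $\Gamma'$. This gives a smooth connected domain $G\supset\Om$ such that $\Sigma'=\overline{\Gamma\cap G}$ is contained in $\Gamma'$. Choose a ball $B\Subset G\setminus\overline\Om$, and let $\mathcal X$ and $\varphi$ be as in Section \ref{sec:tools}. Extend $1/b,\beta,\Upsilon,\kappa,r$ to $G$ with uniform $C^{m+3}$ bounds. For a fixed large $\rho_0$, the function $V$ is holomorphic on $\mathcal O=\{|s|>\rho_0\}$, and
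\[
\|V(s)\|_{C^{m+3}(\overline G)}\le C|s|^2,\qquad\|\partial_sV(s)\|_{L^\infty(G)}\le C|s| .
\]
Fix $\sigma\ge1$ so that Lemma \ref{lem:carl} applies to $V(s)$ with $\tau=\sigma|s|$ for all $s\in\mathcal O$. With a constant $a>0$ to be chosen, put
\[
\Phi(x,s)=\sigma|s|(\varphi(x)+a).
\]
Let $\langle\cdot,\cdot\rangle_s$ and $\|\cdot\|_s$ refer to $L^2(G,e^{2\Phi(x,s)}dx)$. Let $\|\cdot\|_\Phi$ be the norm of $L^2(G\times\mathcal O,e^{2\Phi})$, with area measure $dA$ in $s$. By Lemma \ref{lem:carl},
\begin{equation}\label{carls}
|s|\,\|\phi\|_s+\|\nabla\phi\|_s\le C|s|^{-1/2}\|P(s)\phi\|_s,\qquad\phi\in\mathcal X,
\end{equation}
with $C$ independent of $a$.

\medskip\noindent{\bf Step 1: an a priori estimate.}
Let $\bar\partial=\partial/\partial\bar s$. We claim that for large $a$,
\begin{equation}\label{apriori}
\Bigl|\int_{\mathcal O}\int_Gg\phi\,dx\,dA\Bigr|\le C\|g\|_{L^2(G)}\,\|P\phi+\bar\partial z\|_\Phi
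\end{equation}
for all $g\in L^2(G)$, $\phi\in C_c^\infty(\mathcal O;\mathcal X)$ and $z\in C_c^\infty(\mathcal O;L^2(G))$.

By \eqref{carls} and elliptic regularity, $P(s):\mathcal X\to L^2(G)$ is bounded below. Both $P(s)$ and the inner product depend smoothly on $s$. Hence $z=P\phi'+z'$, where $\phi'\in C_c^\infty(\mathcal O;\mathcal X)$ and $z'(s)$ is orthogonal to $P(s)\mathcal X$ for $\langle\cdot,\cdot\rangle_s$. Since $P$ is holomorphic,
\[
P\phi+\bar\partial z=P(\phi+\bar\partial\phi')+\bar\partial z'.
\]
Adding $\bar\partial\phi'$ to $\phi$ does not change the left side of \eqref{apriori}. So we may assume that $z(s)\perp P(s)\mathcal X$ for every $s$.

For a fixed $\phi_0\in\mathcal X$, apply $\bar\partial$ to the identity $\langle z(s),P(s)\phi_0\rangle_s=0$. With $\Phi_s=\partial\Phi/\partial s$, this gives
\[
\langle\bar\partial z,P\phi_0\rangle_s=-\langle z,(\partial_sV)\phi_0+2\Phi_sP\phi_0\rangle_s=-\langle z,(\partial_sV)\phi_0+2[\Delta,\Phi_s]\phi_0\rangle_s .
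\]
The second equality holds because $\Phi_s\phi_0\in\mathcal X$, so that $z\perp P(\Phi_s\phi_0)$. The coefficients of the first-order operator $[\Delta,\Phi_s]$ are bounded independently of $s$ and $a$. Taking $\phi_0=\phi(s)$ and using \eqref{carls}, we obtain
\begin{equation}\label{cross}
|\langle\bar\partial z,P\phi\rangle_s|\le C_2|s|^{-1/2}\|z\|_s\|P\phi\|_s ,
\end{equation}
with $C_2$ independent of $a$.

Next put $v=e^\Phi z$. Integration by parts in $s$ gives, in the unweighted $L^2$ norm,
\[
\|(\bar\partial-\Phi_{\bar s})v\|^2=\|(\partial_s+\Phi_s)v\|^2+2\iint\Phi_{s\bar s}|v|^2 .
\]
Since $\Phi_{s\bar s}\ge a/(4|s|)$, it follows that
\begin{equation}\label{dbar}
\|\bar\partial z\|_\Phi^2\ge\frac a2\int_{\mathcal O}|s|^{-1}\|z\|_s^2\,dA .
\end{equation}
Choose $a=4C_2^2$. Then \eqref{cross} and \eqref{dbar} yield
\[
\|P\phi+\bar\partial z\|_\Phi^2\ge\tfrac12\|P\phi\|_\Phi^2+\Bigl(\frac a2-2C_2^2\Bigr)\int_{\mathcal O}|s|^{-1}\|z\|_s^2\,dA=\tfrac12\|P\phi\|_\Phi^2 .
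\]
By \eqref{carls}, $\|\phi\|_\Phi\le C\|P\phi\|_\Phi$. Also $\|e^{-\Phi}g\|_{L^2(G\times\mathcal O)}\le C\|g\|_{L^2(G)}$, because $\Phi\ge|s|$. The Cauchy--Schwarz inequality now proves \eqref{apriori}.

\medskip\noindent{\bf Step 2: duality.}
By \eqref{apriori}, the map $P\phi+\bar\partial z\mapsto\iint g\phi$ is a well-defined bounded functional on a subspace of $L^2(G\times\mathcal O,e^{2\Phi})$. Extend it by zero on the orthogonal complement. The Riesz theorem gives a function $u$, depending linearly on $g$, such that
\[
\iint u\,(P\phi+\bar\partial z)=\iint g\phi,\qquad\|e^{-\Phi}u\|_{L^2(G\times\mathcal O)}\le C\|g\|_{L^2(G)} .
\]
Taking $\phi=0$ shows that $u$ is a holomorphic function of $s$ with values in $L^2(G)$. Taking $z=0$ then shows that
\begin{equation}\label{weak}
\int_Gu(s)P(s)\phi_0\,dx=\int_Gg\phi_0\,dx\qquad\text{for all }\phi_0\in\mathcal X,\ s\in\mathcal O .
\end{equation}
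The mean value inequality on discs of radius one gives $\|u(s)\|_{L^2(G)}\le Ce^{A|s|}\|g\|_{L^2(G)}$ for $|s|>\rho_0+1$. Put $\rho_1=\rho_0+2$.

\medskip\noindent{\bf Step 3: regularity.}
Let $\chi\in C^\infty(\overline G)$ vanish near $\overline B$ and equal one outside a slightly larger ball disjoint from $\overline\Om$. For $\phi_1\in H^2(G)\cap H_0^1(G)$, take $\phi_0=\chi\phi_1$ in \eqref{weak}:
\[
-\int_G\chi u\,\Delta\phi_1\,dx=\int_G\chi(g-Vu)\phi_1\,dx+\int_Gu\,[\Delta,\chi]\phi_1\,dx .
\]
The right side is bounded on $H_0^1(G)$. Hence $\chi u\in H_0^1(G)$, and $Pu=g$ outside $\overline B$. In particular, the trace of $u$ on $\Gamma$ is supported in $\Sigma'$. Elliptic regularity with nested cutoffs gives
\[
\|u(s)\|_{H^{k+2}(\Om)}\le C|s|^J\bigl(\|g\|_{H^k(G)}+\|u(s)\|_{L^2(G)}\bigr),\qquad0\le k\le m+1 .
\]
Given a function on $\Om$, extend it to $G$ by a fixed extension operator that is bounded on $H^k$ for $0\le k\le m+1$. Define $R(s)$ by restricting the corresponding $u(s)$ to $\Om$. The stated bounds follow after increasing $A$. A family that is holomorphic in $L^2$ and locally bounded in the stronger norms is holomorphic in those norms.
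\end{proof}

Let $R_1(s)$ be the family given by Proposition \ref{prop:R} for $\ba_1$ and $\Gamma'=\Gi$. Let $R_2(s)$ be the family for $\ba_2$ and $\Gamma'=\Go$. We use common constants $A,\rho_1$ and increase $s_*$ so that $s_*>\rho_1$.

For real $s_0\ge s_*$ and $f,h\in C^\infty(\Gamma)$, define
\begin{equation}\label{families}
\begin{aligned}
u(s)&=U_1(s_0)f+R_1(s)\bigl[(V_1(s_0)-V_1(s))U_1(s_0)f\bigr],\\
y(s)&=U_2(s_0)h+R_2(s)\bigl[(V_2(s_0)-V_2(s))U_2(s_0)h\bigr].
\end{aligned}
\end{equation}
These functions are holomorphic near $\{|s|\ge\rho_1\}$ and satisfy
\[
P_1(s)u(s)=0,\quad u(s_0)=U_1(s_0)f,\qquad P_2(s)y(s)=0,\quad y(s_0)=U_2(s_0)h .
\]
Let $f(s)$ and $h(s)$ be their traces on $\Gamma$. After increasing $A$,
\begin{equation}\label{type}
\|u(s)\|_\infty+|f(s)|_*\le Ce^{A|s|}|f|_*,\qquad\|y(s)\|_\infty+|h(s)|_*\le Ce^{A|s|}|h|_* .
\end{equation}
Here $C$ may depend on $s_0$, but $A$ does not. The functions $f(s)-f$ and $h(s)-h$ are supported in fixed compact subsets of $\Gi$ and $\Go$. For real $s\ge s_*$, uniqueness for the Dirichlet problem gives $u(s)=U_1(s)f(s)$ and $y(s)=U_2(s)h(s)$.

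\section{Linearization and estimates at large real frequencies}\label{sec:lin}

For $\ci\in C_c^\infty(\Gi)$ and $\co\in C_c^\infty(\Go)$, put
\[
d(s)=\|\co D(s)\ci\|_{L^2(\Gamma)\to L^2(\Gamma)},\qquad\eta(s)=\delta^{1/3}+e^{-(T-1)s},\qquad\theta_0=\frac1{2m+5}.
\]

\begin{lemma}\label{lem:high}
Let $T\ge2$ and assume \eqref{data}. Let $f,f',h\in H^{m+2}(\Gamma)$, with $f,f'$ compactly supported in $\Gi$ and $h$ compactly supported in $\Go$. For all real $s\ge s_*$,
\begin{align}
\|D(s)f\|_{L^2(\Go)}&\le Cs^J\eta(s)|f|_*,\label{h1}\\
\bigl|(\mathcal T_1(s)-\mathcal T_2(s))[f,f',h]\bigr|&\le Cs^J\eta(s)|f|_*|f'|_*|h|_*,\label{h2}\\
d(s)&\le Cs^J\eta(s)^{\theta_0}.\label{h3}
\end{align}
The constant $C$ may depend on $T$, $\epsilon_0$ and the cutoffs, but not on $s$.
\end{lemma}

\begin{proof}
By multilinearity, polarization and density, we may assume that $f'=f$ is real and smooth, with $|f|_*=1$. Let $\chi\in C^\infty(\R)$ vanish for $t\le\frac12$ and equal one for $t\ge1$. Put
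\[
F=\chi(t)e^{s(t-T)}f(x),\qquad\text{so that }\|F\|_{H^{m+2}(\Gamma_T)}\le Cs^J .
\]
Let $v_j,w_j$ solve \eqref{vw} for $\ba_j$. Apply \eqref{data} and Proposition \ref{prop:wp}(2) to the inputs $\pm\epsilon F$, where $\epsilon=\epsilon_0\delta^{1/3}/\|F\|_{H^{m+2}(\Gamma_T)}$. Adding and subtracting the two estimates gives
\[
\epsilon\|\partial_\nu(v_1-v_2)\|+\epsilon^2\|\partial_\nu(w_1-w_2)\|\le C\delta
\]
in $L^2((0,T)\times\Go)$. Hence
\begin{equation}\label{vwdata}
\|\partial_\nu(v_1-v_2)\|+\|\partial_\nu(w_1-w_2)\|\le Cs^J\delta^{1/3}.
\end{equation}

Let $W_j$ solve $P_j(2s)W_j=N_j(s)(U_j(s)f)^2$ with $W_j|_\Gamma=0$. Then $\|W_j\|_{H^{m+2}(\Om)}\le Cs^J$. Define
\[
v_j^\circ=\chi e^{s(t-T)}U_j(s)f,\qquad w_j^\circ=\chi e^{2s(t-T)}W_j .
\]
By \eqref{VN}, the functions $L_jv_j^\circ$ and $L_jw_j^\circ-\partial_t^2(\xi_j(v_j^\circ)^2)$ are supported in $\frac12\le t\le1$. Their $E^m$ norms are therefore at most $Cs^Je^{-(T-1)s}$. The differences $v_j-v_j^\circ$ and $w_j-w_j^\circ$ have zero boundary values and vanish near $t=0$. Apply Proposition \ref{prop:wp}(1) to the first difference and then to the second, using that $E^{m+2}$ is an algebra. We obtain
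\begin{equation}\label{compare}
\|v_j-v_j^\circ\|_{E^{m+2}}+\|w_j-w_j^\circ\|_{E^{m+2}}\le Cs^Je^{-(T-1)s}.
\end{equation}

Now restrict \eqref{vwdata} and \eqref{compare} to $T-1\le t\le T$. There $\chi=1$, and the $L^2$ norms of $e^{s(t-T)}$ and $e^{2s(t-T)}$ are at least $s^{-1/2}/C$. It follows that
\[
\|D(s)f\|_{L^2(\Go)}+\|\partial_\nu(W_1-W_2)\|_{L^2(\Go)}\le Cs^J\eta(s).
\]
This proves \eqref{h1}. It also proves \eqref{h2}, since Green's formula gives
\begin{equation}\label{green}
\int_\Gamma h\,\partial_\nu W_j\,dS=-\mathcal T_j(s)[f,f,h].
\end{equation}
Finally, \eqref{h3} follows by interpolation between \eqref{h1} and \eqref{smoothing}, because $L^2(\Gamma)=[H^{-1/2}(\Gamma),H^{m+2}(\Gamma)]_{\theta_0}$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:freq}}
Enlarge $\Sigma_{\rm in}$ and $\Sigma_{\rm out}$ so that they contain the compact sets associated with $R_1$ and $R_2$. Choose $\ci=1$ on $\Sigma_{\rm in}$ and $\co=1$ on $\Sigma_{\rm out}$. By polarization we may take $f'=f$, and we normalize $|f|_*=|h|_*=1$.

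The constant $A$ will be increased finitely many times. It always depends only on $\Om,\Gi,\Go,m,m_0,M_0$. In particular, it does not depend on $T$.

\medskip\noindent{\bf The linear response.}
With the families \eqref{families}, let
\[
H(s)=\int_\Om\widetilde V(s)u(s)y(s)\,dx .
\]
This function is holomorphic near $\{|s|\ge\rho_1\}$, and $|H(s)|\le Ce^{A|s|}$ by \eqref{type}. For real $s\ge s_*$, identity \eqref{aless} and estimate \eqref{h1} give
\[
|H(s)|=\Bigl|\int_\Gamma h(s)\,D(s)f(s)\,dS\Bigr|\le Ce^{As}\eta(s).
\]
If $T-1\ge(4A+1)/\vartheta$, Lemma \ref{lem:cont} applies to $H/C$. Since $f(s_0)=f$ and $h(s_0)=h$, this proves \eqref{lin} for every $s_0\ge s_*$.

Apply \eqref{lin} with the supports of the cutoffs as the compact sets. It bounds $\co D(s_0)\ci$ as a map from $H^{m+2}(\Gamma)$ to $H^{-m-2}(\Gamma)$. Interpolating with \eqref{smoothing}, and doing the same at $2s_0$, we obtain
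\begin{equation}\label{dsmall}
d(s_0)+d(2s_0)\le C\omega(\delta)^\theta .
\end{equation}
Here and below, $\theta>0$ may decrease from line to line.

\medskip\noindent{\bf The quadratic response.}
The forms $\mathcal T_1$ and $\mathcal T_2$ involve solutions of two different equations with the same boundary values. We need holomorphic substitutes for both solutions at once.

Keep $u(s)$ and $f(s)$ as above. Let $Y(s)$ be the second family in \eqref{families}, constructed with $2s_0$ in place of $s_0$ and evaluated at $2s$. Let $e(s)$ be its trace. Then $P_2(2s)Y(s)=0$ and $e(s_0)=h$. Let $R_j^t$ be the transpose of $R_j$ for the bilinear pairing on $L^2(\Om)$, and put
\[
\hat u(s)=u(s)+R_2(s)^t\bigl[\widetilde V(s)u(s)\bigr],\qquad\widehat Y(s)=Y(s)-R_1(2s)^t\bigl[\widetilde V(2s)Y(s)\bigr].
\]
Both are holomorphic with values in $L^2(\Om)$ and bounded by $Ce^{A|s|}$. We claim that for real $s\ge s_*$,
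\begin{equation}\label{transfer}
\|U_2(s)f(s)-\hat u(s)\|_{L^2}\le Ce^{As}d(s),\qquad\|U_1(2s)e(s)-\widehat Y(s)\|_{L^2}\le Ce^{As}d(2s).
\end{equation}
To prove this, put $w=U_2(s)f(s)-u(s)$. Then
\[
P_2(s)w=\widetilde V(s)u(s),\qquad w|_\Gamma=0,\qquad\partial_\nu w=-D(s)f(s).
\]
For $g\in L^2(\Om)$ and $z=R_2(s)g$, Green's formula gives
\[
\int_\Om wg\,dx=\int_\Om wP_2(s)z\,dx=\int_\Om z\,\widetilde V(s)u(s)\,dx-\int_\Gamma z\,D(s)f(s)\,dS .
\]
That is,
\[
\int_\Om\bigl(U_2(s)f(s)-\hat u(s)\bigr)g\,dx=-\int_\Gamma z\,D(s)f(s)\,dS .
\]
The trace of $z$ is supported in $\Sigma_{\rm out}$, and $f(s)$ is supported in $\Sigma_{\rm in}$. This gives the first estimate in \eqref{transfer}. In the same way, with $z=R_1(2s)g$ and the symmetry of $D(2s)$,
\[
\int_\Om\bigl(U_1(2s)e(s)-\widehat Y(s)\bigr)g\,dx=\int_\Gamma e(s)\,D(2s)(z|_\Gamma)\,dS .
\]
This gives the second estimate.

Now define
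\[
H(s)=\int_\Om\Bigl(N_1(s)\,u(s)^2\,\widehat Y(s)-N_2(s)\,\hat u(s)^2\,Y(s)\Bigr)dx .
\]
The functions $u(s)$ and $Y(s)$ are holomorphic with values in $L^\infty(\Om)$. So $H$ is holomorphic near $\{|s|\ge\rho_1\}$, and $|H(s)|\le Ce^{A|s|}$. For real $s\ge s_*$, \eqref{transfer} and \eqref{Ubounds} imply
\begin{equation}\label{HT}
\bigl|H(s)-(\mathcal T_1(s)-\mathcal T_2(s))[f(s),f(s),e(s)]\bigr|\le Ce^{As}\bigl(d(s)+d(2s)\bigr).
\end{equation}
By Lemma \ref{lem:high}, it follows that
\[
|H(s)|\le Ce^{As}\bigl(\delta^{\theta_0/3}+e^{-\theta_0(T-1)s}\bigr),\qquad s\ge s_* .
\]
With the final value of $A$, set
\[
T_0=2+\frac{4A+1}{\vartheta\theta_0}.
\]
For $T\ge T_0$, Lemma \ref{lem:cont} gives $|H(s_0)|\le C\omega(\delta)^\theta$. Combining this with \eqref{HT} at $s=s_0$ and with \eqref{dsmall} proves \eqref{tri}. \hfill$\square$

\subsection{Two elliptic lemmas}
Let $\mathcal V_1,\mathcal V_2$ be real lower triangular $2\times2$ matrix functions with nonnegative diagonal entries, bounded in $H^K(\Om)$ by a fixed constant. The Dirichlet problems for $-\Delta+\mathcal V_j$ and $-\Delta+\mathcal V_j^t$ are uniquely solvable, one component at a time. Let $\mathcal N_j$ be the DN map of $-\Delta+\mathcal V_j$. Its transpose is the DN map of $-\Delta+\mathcal V_j^t$.

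Put $\widetilde{\mathcal V}=\mathcal V_1-\mathcal V_2$. If $(-\Delta+\mathcal V_1)Z_1=0$ and $(-\Delta+\mathcal V_2^t)Z_2=0$, then
\begin{equation}\label{aless2}
\int_\Om Z_2^t\,\widetilde{\mathcal V}Z_1\,dx=\int_\Gamma Z_2^t\,(\mathcal N_1-\mathcal N_2)(Z_1|_\Gamma)\,dS .
\end{equation}
As in \eqref{smoothing}, $\mathcal N_1-\mathcal N_2$ is therefore bounded from $H^{-1/2}(\Gamma)$ to $H^{1/2}(\Gamma)$.

\begin{lemma}\label{lem:cald}
If $\|\mathcal N_1-\mathcal N_2\|_{L^2\to L^2}\le\epsilon<\frac12$, then $\|\widetilde{\mathcal V}\|_\infty\le C|\log\epsilon|^{-\frac{K-n}{2n}}$.
\end{lemma}

\begin{proof}
For large $\varrho$ and $k\in\R^n$ with $|k|\le\varrho$, choose orthonormal vectors $e,e'\perp k$. Put
\[
\zeta_{1,2}=-\tfrac i2k\pm\bigl(\varrho e+i\sqrt{\varrho^2-|k|^2/4}\;e'\bigr),
\]
so that $\zeta_j\cdot\zeta_j=0$ and $\zeta_1+\zeta_2=-ik$. On a ball containing $\overline\Om$, the operator $\Delta+2\zeta_j\cdot\nabla$ has a right inverse with $L^2$ norm at most $C/\varrho$ \cite{SU87}. Extend the potentials by zero. A Neumann series then gives matrix solutions
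\[
Z_j=e^{\zeta_j\cdot x}(I+S_j),\qquad\|S_j\|_{L^2(\Om)}\le C/\varrho,\qquad\|Z_j\|_{H^2(\Om)}\le e^{C\varrho}.
\]
Let $X=\|\widetilde{\mathcal V}\|_\infty$. By \eqref{aless2}, the Fourier transform of $1_\Om\widetilde{\mathcal V}$ is bounded by $e^{C\varrho}\epsilon+CX/\varrho$ for $|k|\le\varrho$. The frequencies $|k|>\varrho$ contribute at most $CX\varrho^{-n}$ to the $H^{-n}(\R^n)$ norm. Hence
\[
\|1_\Om\widetilde{\mathcal V}\|_{H^{-n}(\R^n)}\le C(e^{C\varrho}\epsilon+X/\varrho).
\]
The spaces $H^\sigma(\Om)$, $\sigma\in\R$, defined by restriction from $\R^n$, form an interpolation scale \cite[Section 4.3.1]{Tr}. With $\sigma_0=\frac{K-n}{K+n}$, we therefore have
\[
X\le C\|\widetilde{\mathcal V}\|_{H^n(\Om)}\le C\|\widetilde{\mathcal V}\|_{H^{-n}(\Om)}^{\sigma_0}\|\widetilde{\mathcal V}\|_{H^K(\Om)}^{1-\sigma_0}.
\]
We may assume that $\epsilon$ is small, and choose $\varrho$ so that $e^{C\varrho}=\epsilon^{-1/2}$. Then
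\[
X^{1/\sigma_0}\le C\bigl(\epsilon^{1/2}+X/|\log\epsilon|\bigr).
\]
So either $X^{1/\sigma_0}\le C\epsilon^{1/2}$ or $X^{1/\sigma_0-1}\le C/|\log\epsilon|$. Since $1/\sigma_0-1=\frac{2n}{K-n}$, the lemma follows.
\end{proof}

For partial data we use the H\"older stability of the elliptic Cauchy problem up to a Dirichlet boundary, proved by the interpolation inequalities of \cite[Section 3]{LR}. We need it in the following form. Let $\Gamma$ be connected, let $\Gamma'\subset\Gamma$ be open and nonempty, and let $0<\ell'<\ell$ be small. Suppose that $w\in H^2(\Om)\cap H_0^1(\Om)$, that $\|w\|_{H^2}+\|V\|_\infty\le M$, and that $0<\epsilon\le1$. Then
\begin{equation}\label{cauchy}
\begin{gathered}
\|(-\Delta+V)w\|_{L^2(\Om^\ell)}+\|\partial_\nu w\|_{L^2(\Gamma')}\le\epsilon\\
\Longrightarrow\quad\|w\|_{L^2(\Om^{\ell'})}+\|\partial_\nu w\|_{L^2(\Gamma)}\le C\epsilon^\theta .
\end{gathered}
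\end{equation}
The bound for $\partial_\nu w$ follows from the bound for $w$ by interpolation with $H^2$ and the trace theorem.

\begin{lemma}\label{lem:collar}
Let $\Gamma$ be connected, and suppose that $\ci$ and $\co$ each equal one on a nonempty open set. If
\[
\|\widetilde{\mathcal V}\|_{L^\infty(\Om^\ell)}+\|\co(\mathcal N_1-\mathcal N_2)\ci\|_{L^2\to L^2}\le\epsilon\le1,
\]
then $\|\mathcal N_1-\mathcal N_2\|_{L^2\to L^2}\le C\epsilon^\theta$.
\end{lemma}

\begin{proof}
Let $Z_j$ solve $(-\Delta+\mathcal V_j)Z_j=0$ with boundary value $\ci\mathbf f$, where $\|\mathbf f\|_{L^2(\Gamma)}\le1$. Then $\|Z_1\|_{L^2(\Om)}\le C$. The difference $w=Z_1-Z_2$ satisfies
\[
(-\Delta+\mathcal V_2)w=-\widetilde{\mathcal V}Z_1,\qquad w|_\Gamma=0 .
\]
So $\|w\|_{H^2}\le C$, and the right side is $O(\epsilon)$ in $L^2(\Om^\ell)$. Also $\partial_\nu w=O(\epsilon)$ in $L^2$ on the set where $\co=1$. Apply \eqref{cauchy} to the first component of $w$, and then to the second component on a thinner layer. This gives
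\[
\|(\mathcal N_1-\mathcal N_2)\ci\|_{L^2\to L^2}\le C\epsilon^\theta .
\]
By transposition, the same bound holds for $\ci(\mathcal N_1^t-\mathcal N_2^t)$. Now repeat the argument for the transposed systems with arbitrary boundary values. Use the set where $\ci=1$ for the Cauchy data, and treat the components in the opposite order.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Under (A1), take $\ci=\co=1$. Under (A2), take nonnegative cutoffs that each equal one on a nonempty open set, and assume that $\ell$ is small. Fix a real $s_0\ge s_*$, and let
\[
p_j=U_j(s_0)\ci,\qquad
\mathcal V_j=\begin{pmatrix}V_j(s_0)&0\\-N_j(s_0)p_j&V_j(2s_0)\end{pmatrix}.
\]
These matrices are bounded in $H^K(\Om)$. By the computation in \eqref{green}, their DN maps are
\[
\mathcal N_j=\begin{pmatrix}\Lambda_j(s_0)&0\\B_j&\Lambda_j(2s_0)\end{pmatrix},\qquad\int_\Gamma h\,B_jf\,dS=-\mathcal T_j(s_0)[\ci,f,h].
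\]
Theorem \ref{thm:freq} bounds $\co(\mathcal N_1-\mathcal N_2)\ci$ as a map from $H^{m+2}$ to $H^{-m-2}$. Interpolating with the bound from $H^{-1/2}$ to $H^{1/2}$, we get
\begin{equation}\label{local}
\|\co(\mathcal N_1-\mathcal N_2)\ci\|_{L^2\to L^2}\le C\omega(\delta)^\theta .
\end{equation}

Under (A2), the function $p_1-p_2$ vanishes on $\Gamma$ and solves $P_2(s_0)(p_1-p_2)=0$ in $\Om^\ell$. By \eqref{local} and \eqref{cauchy}, it is $O(\omega(\delta)^\theta)$ in $L^2(\Om^{\ell/2})$. Interpolation with its $C^1$ bound gives the same in $L^\infty(\Om^{\ell/2})$, with a smaller $\theta$. The same bound then holds for $\mathcal V_1-\mathcal V_2$ in $\Om^{\ell/2}$, and Lemma \ref{lem:collar} applies.

Thus $\|\mathcal N_1-\mathcal N_2\|_{L^2\to L^2}\le C\omega(\delta)^\theta$ under either assumption. We may assume that $\delta$ is small. Lemma \ref{lem:cald} gives
\[
\|\mathcal V_1-\mathcal V_2\|_\infty\le C\Bigl(\frac{\log|\log\delta|}{|\log\delta|}\Bigr)^{\frac{K-n}{2n}}\le C\varepsilon,\qquad\text{where }\varepsilon=|\log\delta|^{-\mu}.
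\]
In particular, $\|\widetilde V(s_0)\|_\infty\le C\varepsilon$. The maximum principle then gives $\|p_1-p_2\|_\infty\le C\varepsilon$. From the lower left entry we get $|N_1(s_0)-N_2(s_0)|\,p_1\le C\varepsilon$.

Let $M$ be an upper bound for $V(s_0)$ over $\mathcal C_K$. By comparison, $p_1\ge p_*$, where $(-\Delta+M)p_*=0$ and $p_*|_\Gamma=\ci$. The function $p_*$ is positive in $\Om$, and under (A1) it is positive on $\overline\Om$. Under (A2), $N_1=N_2$ in $\Om^\ell$. In both cases we conclude that
\begin{equation}\label{VNsmall}
\|V_1(s_0)-V_2(s_0)\|_\infty+\|N_1(s_0)-N_2(s_0)\|_\infty\le C\varepsilon .
\end{equation}

Use \eqref{VNsmall} for $s_0=s_*,s_*+1,\dots,s_*+4$. For each $x$, the expressions
\[
(s+\beta_1)(s+\beta_2)(V_1-V_2)(s),\qquad(2s+\beta_1)(2s+\beta_2)\frac{(N_1-N_2)(s)}{4s^2}
\]
are polynomials in $s$ of degree at most four. By Lagrange interpolation, their coefficients are $O(\varepsilon)$. Hence $V_1-V_2$ and $N_1-N_2$ are $O(\varepsilon)$ on a fixed circle that encloses all the poles. So are their Laurent coefficients at infinity. Now
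\begin{align*}
V(s)&=b^{-1}\bigl(s^2+\Upsilon s+\kappa+rs^{-1}-r\beta s^{-2}+\cdots\bigr),\\
N(s)&=b^{-1}\bigl(2\xi s-\xi\beta+\cdots\bigr).
\end{align*}
It follows that the values of $b,\Upsilon,\kappa,r,r\beta,\xi,\xi\beta$ for the two media differ by $O(\varepsilon)$, uniformly in $x$. Finally,
\[
r_1(\beta_1-\beta_2)=(r_1\beta_1-r_2\beta_2)-(r_1-r_2)\beta_2,
\]
and the same identity holds with $\xi$ in place of $r$. Therefore $\mathcal D(\ba_1,\ba_2)\le C\varepsilon$. \hfill$\square$

\subsection{Proof of the corollaries}
Under either hypothesis of Corollary \ref{cor:six}, we have $\|\beta_1-\beta_2\|_\infty\le C\mathcal D(\ba_1,\ba_2)$. The corollary then follows from
\[
c^2=b\beta,\qquad\alpha=\Upsilon+\beta,\qquad\lambda=\kappa+\beta\Upsilon,\qquad q=r+\beta\kappa .
\]
For Corollary \ref{cor:wave}, take $\beta=1$ and $r=\xi=0$. By \eqref{factor}, problem \eqref{jmgt} has the same solutions as the damped wave equation. Theorem \ref{thm:main} applies after adjusting $m_0$ and $M_0$. \hfill$\square$

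\section{Conclusions}\label{sec:con}

For an arbitrary smooth wave speed and an arbitrary nonlinear coefficient, finite-time boundary measurements determine the JMGT equation with a single logarithmic modulus. The only obstruction is that $c^2/b$ is invisible on open sets where the equation is linear and the factor $\partial_t+c^2/b$ splits off. The proof uses no rays. Theorem \ref{thm:freq} reduces the problem to an elliptic one on the same boundary sets. So a uniqueness or stability theorem for the Calder\'on problem with partial data yields a corresponding statement for the MGT equation.

Two questions are not settled here. The first is whether Theorem \ref{thm:main} holds as soon as $T$ exceeds the time that waves need to reach every point from $\Gi$ and then arrive at $\Go$. The second is whether it holds for arbitrary $\Gi$ and $\Go$ when the coefficients are not known near the boundary.

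\end{document}
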